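\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of uniqueness for planar viscous flows\\
whose initial vorticity is a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallagher and Gallay proved that a finite measure, taken as initial
vorticity, determines at most one solution of the two-dimensional
Navier--Stokes equation with vorticity bounded in $L^1$. We give a short
proof of this theorem. The vorticity is written as a superposition of
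fundamental solutions, one for each point of the plane, and all of them
are estimated in the same way. The atoms of the measure are not
separated from the rest, and neither compactness nor spectral theory is
used. Besides classical bounds for linear parabolic equations, the proof
needs one entropy estimate and one energy estimate. It also gives
Lipschitz dependence on the initial measure.
\end{abstract}

\section{Introduction}

A viscous incompressible fluid filling the plane is described by the
Navier--Stokes system
\[
  \partial_t u+(u\cdot\nabla)u=\Delta u-\nabla p,\qquad \dv u=0,
  \qquad x\in\R^2,\quad t>0 .
\]
For data of finite energy, global existence and uniqueness go back to
Leray \cite{Le}. Flows containing point vortices have infinite energy,
and it is better to study them through the vorticity
$\omega=\partial_1u_2-\partial_2u_1$, which solves
\begin{equation}\label{V}
  \partial_t\omega+u\cdot\nabla\omega=\Delta\omega,\qquad
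  u=B*\omega,\qquad B(x)=\frac{x^\perp}{2\pi|x|^2},
\end{equation}
with $x^\perp=(-x_2,x_1)$. The rescaling
$\omega(x,t)\mapsto\lambda^2\omega(\lambda x,\lambda^2t)$ preserves
\eqref{V} and the norm of $L^1(\R^2)$, a space in which the equation is
globally well-posed \cite{BA,Br}. It also preserves the total variation
norm $\|\mu\|_{\cM}=|\mu|(\R^2)$ on the larger space $\cM(\R^2)$ of finite
real measures. We write $\omega(t)\rightharpoonup\mu$ for convergence
against continuous functions vanishing at infinity.

Global solutions with data in $\cM(\R^2)$ were constructed by Cottet
\cite{Co}, by Giga, Miyakawa and Osada \cite{GMO}, and by Kato \cite{Ka}.
The last two papers prove uniqueness when the atomic part of the measure
is small. A single atom $\alpha\delta_0$ generates the Oseen vortex
\[
  \omega(x,t)=\frac{\alpha}{t}\,G\Bigl(\frac{x}{\sqrt t}\Bigr),\qquad
  G(\xi)=\frac1{4\pi}\,e^{-|\xi|^2/4},
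\]
and Gallay and Wayne \cite{GW} showed that there is no other solution,
however large $\alpha$ is; see also \cite{GGL}. The general case was
settled by Gallagher and Gallay. Our purpose is to give a simpler proof
of their result.

\begin{theorem}[Gallagher and Gallay \cite{GG}]\label{main}
Let $\mu\in\cM(\R^2)$ and $K,T>0$. Suppose that
$\omega^1,\omega^2\in C^0((0,T),L^1(\R^2)\cap L^\infty(\R^2))$ solve
\eqref{V} and that, for $\ell=1,2$,
\[
  \sup_{0<t<T}\|\omega^\ell(t)\|_{L^1}\le K,\qquad
  \omega^\ell(t)\rightharpoonup\mu\quad\text{as }t\to0 .
\]
Then $\omega^1=\omega^2$.
\end{theorem}

Solutions are understood in the mild sense: for $0<t_0<t<T$,
\begin{equation}\label{mild}
  \omega(t)=e^{(t-t_0)\Delta}\omega(t_0)
  -\int_{t_0}^t\dv e^{(t-s)\Delta}\bigl(u(s)\omega(s)\bigr)\dd s .
\end{equation}
Together with the existence results quoted above, Theorem~\ref{main}
attaches to each $\mu$ a unique global solution $\omega_\mu$, and
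$\|\omega_\mu(t)\|_{L^1}\le\|\mu\|_{\cM}$. Continuity of
$\mu\mapsto\omega_\mu$ was proved in \cite{GG}, and improved to Lipschitz
continuity by Bedrossian and Masmoudi \cite{BM}. A few extra lines
recover this as well.

\begin{theorem}\label{lip}
For every $\mu\in\cM(\R^2)$ and $T<\infty$ there are $\varepsilon_0,L>0$
such that, if $\|\mu^\ell-\mu\|_{\cM}\le\varepsilon_0$ for $\ell=1,2$, then
\[
  \|\omega_{\mu^1}(t)-\omega_{\mu^2}(t)\|_{L^1}
  +t\,\|\omega_{\mu^1}(t)-\omega_{\mu^2}(t)\|_{L^\infty}
  \le L\,\|\mu^1-\mu^2\|_{\cM},\qquad 0<t\le T .
\]
\end{theorem}

The proof in \cite{GG} splits $\mu$ into finitely many large atoms and a
remainder. The behavior near each atom is identified by compactness and
a Liouville theorem from \cite{GW}. A coupled system of integral
equations is then estimated, using the spectral analysis of two
operators associated with the Oseen vortex. The proof in \cite{BM}
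refines this scheme into a contraction. The recent work \cite{TWW} on
the half-plane also isolates the atoms, and relies on the uniqueness and
linear stability results of \cite{GW}.

Our argument runs as follows. The vorticity is the integral, with
respect to $\mathrm{d}\mu(z)$, of the fundamental solution of
$\partial_t+u\cdot\nabla-\Delta$ issued from $z$ at time zero. Let $w_z$
be the profile of this fundamental solution in self-similar variables.
Seen from \emph{any} point $z$ at scale $\sqrt t$, the measure $\mu$ looks
like the single, possibly zero, atom $\mu(\{z\})\delta_z$. The error is
measured by
\begin{equation}\label{mdef}
  m_z(t)=\int_{y\ne z}\frac{\sqrt t}{\sqrt t+|y-z|}\dd|\mu|(y),
\end{equation}
which tends to zero with $t$ for each $z$. Given two solutions, put
\begin{equation}\label{Ddef}
  D(t)=\sup_{0<s\le t}\sqrt s\,\|u^1(s)-u^2(s)\|_{L^\infty}.
\end{equation}
We prove three estimates, with constants independent of $z$:
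\[
  |w^1_z-w^2_z|\le CD\,e^{-|\xi|^2/5},\qquad
  \|w^\ell_z-G\|_{L^1}\le Cm_z^{1/2},\qquad
  \|w^1_z-w^2_z\|_{L^1}\le CD\,m_z^{1/8}.
\]
The first is a fact about linear equations. The second is an entropy
estimate. The third is an energy estimate, whose source terms are already
controlled by the first two, so that nothing has to be absorbed and $m_z$
need not be small. Integrating in $z$ gives
$D\le CD\int m_z^{1/16}\dd|\mu|(z)$, and the integral tends to zero with
$t$ by dominated convergence.

Several ingredients are borrowed. The representation of $\omega$, and the
idea of transporting parts of $\mu$ by the full velocity, come from
\cite{GG}. The entropy computation, and the cancellation in $L^2(G^{-1})$
behind the energy estimate, are due to Gallay and Wayne \cite{GW}.
Weighted energy estimates for concentrated vortices appear in \cite{Ga}
and, combined with Gaussian bounds to prove uniqueness, in \cite{GS}. We
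prove what we need of all this. What seems to be new is the first of the
three estimates, and its use to treat all points of the plane alike.

Section~\ref{prelim} lists the results that we take from the literature.
The profiles $w_z$ are introduced in Section~\ref{decomp} and estimated
in Section~\ref{estimates}. Both theorems are deduced in
Section~\ref{contraction}. The proof of the linear estimate is in the
appendix, Section~\ref{appendix}.

\medskip\noindent{\bf Notations.}
Unless otherwise indicated, $C$ is a positive constant depending only on
$K$, and integrals are over $\R^2$. We set
\[
  g(\xi)=e^{-|\xi|^2/5},\qquad g_t(x)=\frac1t\,g\Bigl(\frac x{\sqrt t}\Bigr),
  \qquad \|f\|_Y^2=\int|f|^2\,G^{-1}\dd\xi .
\]
Note that $G\le g$, that $\|(1+|\xi|)g\|_Y$ and $\int g^3G^{-2}$ are finite,
and that $\|f\|_{L^1}\le\|f\|_Y$.

\section{Preliminaries}\label{prelim}

\subsection{The fundamental solution}

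Let $\cS$ be the set of mild solutions
$\omega\in C^0((0,T),L^1\cap L^\infty)$ of \eqref{V} such that
$\|\omega(t)\|_{L^1}\le K$ for all $t$. If $\omega\in\cS$, then $\omega$ and
$u$ are smooth, with derivatives bounded on compact time intervals
\cite{BA,Br}, and by \cite{CL}
\begin{equation}\label{apriori}
  t\,\|\omega(t)\|_{L^\infty}+\sqrt t\,\|u(t)\|_{L^\infty}\le C,\qquad 0<t<T.
\end{equation}
Let $\Gamma(x,t;y,s)$, $0<s<t<T$, be the fundamental solution of the linear
equation
\begin{equation}\label{lin}
  \partial_t\theta+u\cdot\nabla\theta=\Delta\theta .
\end{equation}
As a function of $(y,s)$ it solves the adjoint equation
$\partial_s\phi+u\cdot\nabla\phi+\Delta\phi=0$. Since $\dv u=0$, it has
integral one in $x$ and in $y$. The following bounds concern the linear
equation only. They use \eqref{apriori} and the $L^1$ bound on the curl
of the drift.

\begin{proposition}[Osada \cite{Os}, Carlen and Loss \cite{CL}]\label{known}
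For each $\beta\in(0,1)$ there is $C_\beta=C(K,\beta)$ such that
\begin{equation}\label{gauss}
  \frac1{C(t-s)}\exp\Bigl(-C\frac{|x-y|^2}{t-s}\Bigr)\le\Gamma(x,t;y,s)
  \le\frac{C_\beta}{t-s}\exp\Bigl(-\beta\frac{|x-y|^2}{4(t-s)}\Bigr).
\end{equation}
There is $\gamma=\gamma(K)\in(0,1)$ and, for each $\sigma>0$, a constant
$C_\sigma=C(K,\sigma)$ such that
\begin{equation}\label{holder}
  |\Gamma(x,t;y,s)-\Gamma(x,t;y',s')|
  \le C_\sigma\bigl(|y-y'|^\gamma+|s-s'|^{\gamma/2}\bigr)
  \quad\text{if } t-s\ge\sigma,\ t-s'\ge\sigma .
\end{equation}
\end{proposition}

The upper bound with $\beta$ close to $1$ is from \cite{CL}. The lower
bound and \eqref{holder} are from \cite{Os}; see also \cite{GMO}.

By \eqref{holder}, $\Gamma$ extends to $s=0$, where \eqref{gauss} and
\eqref{holder} remain true. Dominated convergence in the semigroup
identity gives, for $0<s<t$,
\[
  \Gamma(x,t;y,0)=\int\Gamma(x,t;z,s)\,\Gamma(z,s;y,0)\dd z .
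\]
Thus $\Gamma(\cdot,\cdot\,;y,0)$ is a smooth solution of \eqref{lin}, and it
has integral one. By interior regularity, its derivatives obey the upper
bound in \eqref{gauss} for every $\beta<1$, with constants locally
uniform in $t\in(0,T)$.

We also use the interior gradient estimate \cite[Chapter~III, \S11]{LSU}.
If $\phi$ is a smooth solution of $\partial_s\phi+b\cdot\nabla\phi+\Delta\phi=0$
in $Q=\{(z',s'):|z'-z|\le r,\ s\le s'\le s+r^2\}$, and if $r|b|\le A$ in $Q$,
then
\begin{equation}\label{interior}
  r\,|\nabla\phi(z,s)|\le C(A)\,\osc_Q\phi .
\end{equation}

\subsection{Inequalities for the Gaussian}

For a smooth positive probability density $w$, let
\[
  H(w)=\int w\log\frac wG,\qquad I(w)=\int w\,\Bigl|\nabla\log\frac wG\Bigr|^2 .
\]
The Csisz\'ar--Kullback and logarithmic Sobolev inequalities state that
\begin{equation}\label{LSI}
  \tfrac12\|w-G\|_{L^1}^2\le H(w)\le I(w),
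\end{equation}
and the Poincar\'e inequality states that
\begin{equation}\label{poincare}
  \int h^2G\le2\int|\nabla h|^2G\qquad\text{if }\int hG=0 .
\end{equation}
All three can be found in \cite{AMTU}.

\subsection{The Biot--Savart kernel}

Splitting the convolution integral in two gives the elementary bounds
\begin{equation}\label{BS}
  \|B*f\|_{L^\infty}\le C\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2},\qquad
  (|B|*g)(\xi)\le\frac C{1+|\xi|}.
\end{equation}
The field $B*f$ is divergence free. Since $B$ is odd and $x\cdot B(x)=0$,
any $f=O(g)$ satisfies
\begin{equation}\label{cancel}
  \int f\,\xi\cdot(B*f)\dd\xi
  =\frac12\iint(\xi-\xi')\cdot B(\xi-\xi')f(\xi)f(\xi')\dd\xi\dd\xi'=0 .
\end{equation}
As $G$ is radial, $v^G=B*G$ is orthogonal to $\xi$, so that $\dv(Gv^G)=0$.

Finally, let $\omega^1,\omega^2\in\cS$, $0<t_0<t_1<T$, and $X=L^1\cap L^\infty$.
By \eqref{apriori} and \eqref{BS}, we have
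$\|u^1\omega^1-u^2\omega^2\|_X\le C(K,t_0)\|\omega^1-\omega^2\|_X$ for $t\ge t_0$.
Hence \eqref{mild} and Gronwall's lemma with the kernel $(t-s)^{-1/2}$ give
the usual stability at positive times:
\begin{equation}\label{later}
  \sup_{t_0\le t\le t_1}\|\omega^1(t)-\omega^2(t)\|_X
  \le C(K,t_0,t_1)\,\|\omega^1(t_0)-\omega^2(t_0)\|_X .
\end{equation}

\section{Decomposition of the solution}\label{decomp}

Let $\omega\in\cS$ satisfy $\omega(t)\rightharpoonup\mu$ as $t\to0$, so that
$\|\mu\|_{\cM}\le K$. Since $\omega$ solves \eqref{lin}, we have
$\omega(x,t)=\int\Gamma(x,t;y,s)\omega(y,s)\dd y$ for $0<s<t$. As $s\to0$, the
kernel converges uniformly in $y$ to $\Gamma(x,t;y,0)$, which is continuous
in $y$ and vanishes at infinity. Since $\|\omega(s)\|_{L^1}\le K$, we get
\begin{equation}\label{repr}
  \omega(x,t)=\int\Gamma(x,t;y,0)\dd\mu(y).
\end{equation}

For every $z\in\R^2$ we introduce self-similar variables centered at $z$:
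\[
  w_z(\xi,t)=t\,\Gamma(z+\sqrt t\,\xi,t;z,0),\qquad
  v_z(\xi,t)=\sqrt t\,u(z+\sqrt t\,\xi,t).
\]
The field $v_z$ is bounded and divergence free. By \eqref{gauss},
\begin{equation}\label{wbound}
  \int w_z\dd\xi=1,\qquad 0<w_z\le Cg,\qquad |\log(w_z/G)|\le C(1+|\xi|^2),
\end{equation}
and the derivatives of $w_z$ are $O(g)$, locally uniformly in $t$.
Equation \eqref{lin} becomes
\begin{equation}\label{weq}
  t\,\partial_tw_z=\dv\Bigl(G\,\nabla\frac{w_z}G-v_zw_z\Bigr),
  \qquad\text{where}\quad G\,\nabla\frac{w}G=\nabla w+\frac\xi2\,w .
\end{equation}
Convolving \eqref{repr} with $B$, which Fubini's theorem allows by
\eqref{BS}, we find
\begin{equation}\label{vrepr}
  v_z(\xi,t)=\int(B*w_y)\Bigl(\xi+\frac{z-y}{\sqrt t},t\Bigr)\dd\mu(y)
  =\alpha_z\,(B*w_z)(\xi,t)+R_z(\xi,t),
\end{equation}
where $\alpha_z=\mu(\{z\})$ and $R_z$ is the integral over $y\ne z$.

The function $m_z(t)$ defined in \eqref{mdef} is nondecreasing in $t$ and
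bounded by $K$. For each $z$ it tends to zero as $t\to0$, by dominated
convergence. It controls $R_z$ through the next lemma.

\begin{lemma}\label{far}
If $(f_y)_{y\in\R^2}$ is a measurable family of functions with $|f_y|\le Ag$,
then
\[
  \Bigl|\int_{y\ne z}(B*f_y)\Bigl(\xi+\frac{z-y}{\sqrt t}\Bigr)\dd\mu(y)\Bigr|
  \le CA\,(1+|\xi|)\,m_z(t).
\]
In particular, $|R_z(\xi,t)|\le C(1+|\xi|)\,m_z(t)$.
\end{lemma}

\begin{proof}
Use the second bound in \eqref{BS} and the inequality
$1+|\eta|\le(1+|\xi|)(1+|\xi+\eta|)$ with $\eta=(z-y)/\sqrt t$.
\end{proof}

\section{Main estimates}\label{estimates}

\subsection{Dependence on the drift}

Given $\omega^1,\omega^2\in\cS$, we mark the associated objects with the same
superscripts, and we set $f_z=w^1_z-w^2_z$. The function $D$ defined in
\eqref{Ddef} is nondecreasing, and $D\le C$ by \eqref{apriori}. Our first
estimate says that the fundamental solution is a Lipschitz function of the
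drift, in the scale invariant norm.

\begin{proposition}\label{drift}
For all $\omega^1,\omega^2\in\cS$, all $z,\xi\in\R^2$ and all $t\in(0,T)$,
\[
  |f_z(\xi,t)|\le CD(t)\,g(\xi).
\]
\end{proposition}

The proof, given in Section~\ref{appendix}, is an application of Duhamel's
formula. A crude bound would lead to the divergent integral
$\int_0 \mathrm{d}s/s$, and \eqref{holder} supplies the missing power of $s$.

\subsection{Estimates on a single solution}

\begin{proposition}\label{entropy}
Let $\omega\in\cS$ have initial measure $\mu$. For all $z\in\R^2$ and
$t\in(0,T)$,
\[
  \|w_z(t)-G\|_{L^1}\le Cm_z(t)^{1/2},\qquad
  \|B*w_z(t)-v^G\|_{L^\infty}+\|w_z(t)-G\|_Y\le Cm_z(t)^{1/8}.
\]
\end{proposition}

\begin{proof}
We omit the index $z$, and write $H(t)$, $I(t)$ for $H(w(t))$, $I(w(t))$.
Multiply \eqref{weq} by $\log(w/G)$ and integrate by parts. This is
justified by \eqref{wbound} and the decay of the derivatives of $w$: one
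inserts a radially decreasing cut-off and removes it, by monotone
convergence in the term $I$. Since $\int w=1$ and $\dv v=0$, we obtain
\[
  tH'(t)+I(t)=\int v\cdot\Bigl(\nabla w+\frac\xi2\,w\Bigr)
  =\frac12\int w\,\xi\cdot v=\frac12\int w\,\xi\cdot R\le Cm(t).
\]
The last equality follows from \eqref{vrepr} and \eqref{cancel}, and the
inequality from Lemma~\ref{far}. As $H\le I$, this gives $(tH)'\le Cm(t)$.
Now $H$ is bounded by \eqref{wbound} and $m$ is nondecreasing, so
integration from $0$ yields $H(t)\le Cm(t)$. The $L^1$ bound follows from
\eqref{LSI}.

Since $|w-G|\le Cg$, we deduce from \eqref{BS} that
$\|B*w-v^G\|_{L^\infty}\le Cm^{1/4}\le Cm^{1/8}$. By the Cauchy--Schwarz
inequality,
\[
  \|w-G\|_Y^2\le\|w-G\|_{L^1}^{1/2}\Bigl(\int|w-G|^3G^{-2}\Bigr)^{1/2}
  \le Cm^{1/4}. \qedhere
\]
\end{proof}

\subsection{Estimates on the difference of two solutions}

\begin{proposition}\label{energy}
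Let $\omega^1,\omega^2\in\cS$ have the same initial measure $\mu$. For all
$z\in\R^2$ and $t\in(0,T)$,
\[
  \|f_z(t)\|_Y\le CD(t)\,m_z(t)^{1/8}.
\]
\end{proposition}

\begin{proof}
We again omit $z$. Put $h=f/G$ and $q=v^1-v^2-\alpha\,B*f$. Subtracting the
two equations \eqref{weq}, and writing $v^1w^1-v^2w^2=v^1f+(v^1-v^2)w^2$, we
get
\begin{equation}\label{feq}
  t\,\partial_tf=\dv\Bigl(G\nabla h-\alpha\bigl(v^Gf+G\,(B*f)\bigr)-F\Bigr),
\end{equation}
where
\[
  F=(v^1-\alpha v^G)\,f+(v^1-v^2)(w^2-G)+q\,G .
\]

All three terms of $F$ have already been estimated. By \eqref{vrepr},
Lemma~\ref{far} and Proposition~\ref{entropy}, we have
$|v^1-\alpha v^G|\le C(1+|\xi|)m^{1/8}$, while $|f|\le CDg$ by
Proposition~\ref{drift}. Next, $|v^1-v^2|\le D$ and $\|w^2-G\|_Y\le Cm^{1/8}$.
Finally $q=R^1-R^2$, so Lemma~\ref{far}, applied to the family $(f_y)$, and
Proposition~\ref{drift} give $|q|\le CD(1+|\xi|)m$. Altogether,
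\begin{equation}\label{Fbound}
  \|F(t)\|_Y\le CD(t)\,m(t)^{1/8}.
\end{equation}

Multiply \eqref{feq} by $h$ and integrate by parts, which is legitimate
because $f$ and its derivatives are $O(g)$. The two terms carrying the
factor $\alpha$ vanish. Indeed, by $\dv(Gv^G)=0$ and by \eqref{cancel},
\[
  \int v^Gf\cdot\nabla h=\frac12\int Gv^G\cdot\nabla(h^2)=0,\qquad
  \int G\,(B*f)\cdot\nabla h=\int(B*f)\cdot\Bigl(\nabla f+\frac\xi2f\Bigr)=0 .
\]
Since $\int hG=\int f=0$, we can use \eqref{poincare}, and we obtain
\[
  t\frac{\mathrm{d}}{\mathrm{d}t}\|f\|_Y^2
  =-2\int G|\nabla h|^2+2\int F\cdot\nabla h
  \le-\int G|\nabla h|^2+\|F\|_Y^2
  \le-\frac12\|f\|_Y^2+\|F\|_Y^2 .
\]
In other words, $(t^{1/2}\|f\|_Y^2)'\le t^{-1/2}\|F\|_Y^2$. As $\|f\|_Y$ is
bounded, integration from $0$ gives
\begin{equation}\label{fF}
  \|f(t)\|_Y^2\le2\sup_{0<s\le t}\|F(s)\|_Y^2 .
\end{equation}
We conclude with \eqref{Fbound}, whose right-hand side is nondecreasing
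in $t$.
\end{proof}

\section{The contraction argument}\label{contraction}

\subsection{Proof of Theorem~\ref{main}}

Propositions~\ref{drift} and~\ref{energy} bound $f_z$ in $L^\infty$ and in
$L^1$. By \eqref{BS} it follows that
$\|B*f_z(t)\|_{L^\infty}\le CD(t)\,m_z(t)^{1/16}$ for every $z$. In view of
\eqref{vrepr},
\[
  \sqrt t\,\|u^1(t)-u^2(t)\|_{L^\infty}
  \le\int\|B*f_z(t)\|_{L^\infty}\dd|\mu|(z)\le C\kappa(t)D(t),
  \qquad \kappa(t)=\int m_z(t)^{1/16}\dd|\mu|(z).
\]
Both $\kappa$ and $D$ are nondecreasing, hence
\[
  D(t)\le C\kappa(t)D(t),\qquad 0<t<T .
\]
Now $m_z(t)\le K$ and $m_z(t)\to0$ for each $z$, so that $\kappa(t)\to0$ as
$t\to0$ by dominated convergence. Choose $t_0\in(0,T)$ with $C\kappa(t_0)<1$.
Since $D(t_0)$ is finite, it vanishes. Thus $u^1=u^2$, and therefore
$\omega^1=\omega^2$, on $(0,t_0]$. By \eqref{later} the solutions agree on
$(0,T)$. \qed

\subsection{Proof of Theorem~\ref{lip}}

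Let $K=\|\mu\|_{\cM}+2$, $\varepsilon_0\le1$, $\omega^\ell=\omega_{\mu^\ell}$ and
$\varepsilon=\|\mu^1-\mu^2\|_{\cM}$. Define $\tilde m_z$ and $\tilde\kappa$ like
$m_z$ and $\kappa$, but with $|\mu|$ replaced by
$|\mu|+|\mu^1-\mu|+|\mu^2-\mu|$. This measure dominates $|\mu^1|$ and $|\mu^2|$,
so Lemma~\ref{far} and Proposition~\ref{entropy} hold for both solutions
with $\tilde m_z$ in place of $m_z$. Moreover
$\tilde m_z\le m_z+2\varepsilon_0$, whence
$\tilde\kappa\le\kappa+C\varepsilon_0^{1/16}$. Proposition~\ref{drift} does not
involve the initial data.

By \eqref{vrepr}, $v^1_z-v^2_z$ is now the integral of $B*f_y$ against $\mu^1$,
plus the integral of $B*w^2_y$ against $\mu^1-\mu^2$. The second integral is
bounded by $C\varepsilon$. We repeat the proof of Proposition~\ref{energy}
with $\alpha=\mu^1(\{z\})$. The only change is that
$|q|\le CD(1+|\xi|)\tilde m_z+C\varepsilon$, so that \eqref{fF} gives
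$\|f_z\|_Y\le C(D\tilde m_z^{1/8}+\varepsilon)$. As before, we deduce that
\[
  \|B*f_z\|_{L^\infty}\le C\bigl(D\tilde m_z^{1/16}+\sqrt{\varepsilon D}\,\bigr),
  \qquad
  D\le C\bigl(\tilde\kappa D+\sqrt{\varepsilon D}+\varepsilon\bigr).
\]
Choose $t_0$ and $\varepsilon_0$, depending only on $\mu$, such that
$C\tilde\kappa(t_0)\le\frac12$. Then $D(t_0)\le C\varepsilon$. For $t\le t_0$,
formula \eqref{repr} and Proposition~\ref{drift} yield
\[
  |\omega^1(t)-\omega^2(t)|\le C\varepsilon\,g_t*|\mu^1|+C\,g_t*|\mu^1-\mu^2| .
\]
This proves the theorem on $(0,t_0]$, and \eqref{later} extends it to
$(0,T]$. \qed

\section{Appendix: proof of Proposition~\ref{drift}}\label{appendix}

The statement is scale invariant and no constant depends on $T$, so we may
assume that $t=1<T$. We must then show that, for all $x,y\in\R^2$,
\begin{equation}\label{goal}
  |\Gamma^1(x,1;y,0)-\Gamma^2(x,1;y,0)|\le CD(1)\,g(x-y).
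\end{equation}
Fix $x$ and $y$, and set $\phi(z,s)=\Gamma^1(x,1;z,s)$ and
$\psi(z,s)=\Gamma^2(z,s;y,0)$.

\medskip\noindent{\bf Step 1: a gradient bound.}
We claim that, with $a=\gamma/20>0$,
\begin{equation}\label{grad}
  |\nabla\phi(z,s)|\le C\,s^{a-\frac12}(1-s)^{-\frac12}\,g_{1-s}(x-z),
  \qquad 0<s<1 .
\end{equation}
(This plays the role of Proposition~4.3 in the arXiv version of \cite{GG},
an $L^p$ bound obtained there by spectral methods when the drift is a
finite sum of Oseen vortices.)

Let $Q$ be the cylinder in \eqref{interior}, with $r^2=s(1-s)/2$. At points
$(z',s')\in Q$ we have $r|u^1|\le C$ by \eqref{apriori}, and also
$\frac12(1-s)\le1-s'\le1-s$ and $|z'-z|^2\le1-s$. Hence \eqref{gauss}, with
$\beta=\frac9{10}>\frac89$, gives
\[
  \osc_Q\phi\le\sup_Q\phi\le\frac C{1-s}\exp\Bigl(-\frac{2|x-z|^2}{9(1-s)}\Bigr).
\]
We also have
\[
  \osc_Q\phi\le\frac{C\,s^{\gamma/2}}{1-s}.
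\]
This follows from \eqref{holder} with $\sigma=\frac14$ if $s\le\frac12$, and
from the preceding bound if $s>\frac12$. Raising the first inequality to the
power $\frac9{10}$ and the second to the power $\frac1{10}$, and multiplying,
we find $\osc_Q\phi\le Cs^a g_{1-s}(x-z)$. Now \eqref{interior} gives
\eqref{grad}.

\medskip\noindent{\bf Step 2: Duhamel's formula.}
Let $J(s)=\int\phi(z,s)\psi(z,s)\dd z$ for $0<s<1$. The function $\phi$ solves
the adjoint equation with drift $u^1$, and $\psi$ solves \eqref{lin} with
drift $u^2$. Therefore
\[
  J'(s)=\int\psi\,(u^2-u^1)\cdot\nabla\phi\dd z .
\]
As $s\to0$, the probability density $\psi(\cdot,s)$ concentrates at $y$ by
\eqref{gauss}, while $\phi$ is bounded and continuous up to $s=0$. Thus
$J(s)\to\Gamma^1(x,1;y,0)$. In the same way $J(s)\to\Gamma^2(x,1;y,0)$ as
$s\to1$. Using \eqref{grad}, together with $\psi(z,s)\le Cg_s(z-y)$ and
$|u^1-u^2|\le D(1)s^{-1/2}$, we conclude that
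\[
  |\Gamma^1(x,1;y,0)-\Gamma^2(x,1;y,0)|
  \le CD(1)\int_0^1s^{a-1}(1-s)^{-\frac12}\,(g_{1-s}*g_s)(x-y)\dd s .
\]
Since $g_{1-s}*g_s=5\pi g$ and $a>0$, this proves \eqref{goal}. \qed

\begin{thebibliography}{99}

\bibitem{AMTU}
A.~Arnold, P.~Markowich, G.~Toscani, and A.~Unterreiter.
On convex Sobolev inequalities and the rate of convergence to equilibrium
for Fokker--Planck type equations.
{\em Comm. Partial Differential Equations} {\bf 26} (2001), 43--100.

\bibitem{BM}
J.~Bedrossian and N.~Masmoudi.
Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and
Navier--Stokes in $\R^2$ with measure-valued initial data.
{\em Arch. Rational Mech. Anal.} {\bf 214} (2014), 717--801.

\bibitem{BA}
M.~Ben-Artzi.
Global solutions of two-dimensional Navier--Stokes and Euler equations.
{\em Arch. Rational Mech. Anal.} {\bf 128} (1994), 329--358.

\bibitem{Br}
H.~Brezis.
Remarks on the preceding paper by M.~Ben-Artzi.
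{\em Arch. Rational Mech. Anal.} {\bf 128} (1994), 359--360.

\bibitem{CL}
E.~A. Carlen and M.~Loss.
Optimal smoothing and decay estimates for viscously damped conservation
laws, with applications to the 2-D Navier--Stokes equation.
{\em Duke Math. J.} {\bf 81} (1995), 135--157.

\bibitem{Co}
G.-H. Cottet.
\'Equations de Navier--Stokes dans le plan avec tourbillon initial mesure.
{\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 303} (1986), 105--108.

\bibitem{GG}
I.~Gallagher and Th.~Gallay.
Uniqueness for the two-dimensional Navier--Stokes equation with a measure
as initial vorticity.
{\em Math. Ann.} {\bf 332} (2005), 287--327. arXiv:math/0406297.

\bibitem{GGL}
I.~Gallagher, Th.~Gallay, and P.-L. Lions.
On the uniqueness of the solution of the two-dimensional Navier--Stokes
equation with a Dirac mass as initial vorticity.
{\em Math. Nachr.} {\bf 278} (2005), 1665--1672.

\bibitem{Ga}
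Th.~Gallay.
Interaction of vortices in weakly viscous planar flows.
{\em Arch. Rational Mech. Anal.} {\bf 200} (2011), 445--490.

\bibitem{GS}
Th.~Gallay and V.~\v{S}ver\'ak.
Uniqueness of axisymmetric viscous flows originating from circular vortex
filaments.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 52} (2019), 1025--1071.

\bibitem{GW}
Th.~Gallay and C.~E. Wayne.
Global stability of vortex solutions of the two-dimensional Navier--Stokes
equation.
{\em Comm. Math. Phys.} {\bf 255} (2005), 97--129.

\bibitem{GMO}
Y.~Giga, T.~Miyakawa, and H.~Osada.
Two-dimensional Navier--Stokes flow with measures as initial vorticity.
{\em Arch. Rational Mech. Anal.} {\bf 104} (1988), 223--250.

\bibitem{Ka}
T.~Kato.
The Navier--Stokes equation for an incompressible fluid in $\R^2$ with a
measure as the initial vorticity.
{\em Differential Integral Equations} {\bf 7} (1994), 949--966.

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva.
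{\em Linear and Quasilinear Equations of Parabolic Type.}
American Mathematical Society, Providence, RI, 1968.

\bibitem{Le}
J.~Leray.
\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques
probl\`emes que pose l'hydrodynamique.
{\em J. Math. Pures Appl.} {\bf 12} (1933), 1--82.

\bibitem{Os}
H.~Osada.
Diffusion processes with generators of generalized divergence form.
{\em J. Math. Kyoto Univ.} {\bf 27} (1987), 597--619.

\bibitem{TWW}
Z.~Tan, Y.~Wang, and Y.~Wu.
Global well-posedness for the no-slip Navier--Stokes equations in a
half-plane with measure-valued initial vorticity.
Preprint, arXiv:2612.40261.

\end{thebibliography}

\end{document}
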